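\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scI}{\mathcal{I}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scT}{\mathcal{T}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Qh}{\widehat{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\coh}{coh}

\title{Line arrangements and exceptional collections}
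\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ishii and Ueda that a smooth
toric weak Fano stack of dimension two has a full strong exceptional
collection of line bundles described by a consistent dimer model and a
perfect matching. The collection is read off from two periodic line
arrangements, and both its fullness and its quiver with relations follow
from one four-term exact sequence on the surface.
\end{abstract}

\section{Introduction} \label{sc:introduction}

Dimer models are bipartite graphs on a torus, and their dual graphs are
quivers with a natural set of relations. Ishii and Ueda \cite{IU09} used
them to describe the derived category of a toric weak Fano stack $\bfX$
of dimension two. Their proof takes place in dimension three. It starts
from the fact that every lattice polygon comes from a dimer model whose
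moduli space of quiver representations is a crepant resolution carrying a
tautological tilting bundle. This is the main result of \cite{IU15}, and
can also be assembled from \cite{Gul, Bro, BKR}. The bundle is then
carried by birational maps to the total space of the canonical bundle of
$\bfX$, shown to remain tilting, and restricted to $\bfX$.

Our purpose is to prove their theorem directly on $\bfX$. The steps are
the following:
\begin{enumerate}
 \item
 Cut the boundary of the polygon of $\bfX$ into a rising and a falling
 half. Each half gives a periodic arrangement of straight lines, and the
 wiring diagrams of the two arrangements together form a consistent dimer
 model.
 \item
 Attach line bundles to its faces by an explicit formula. A comparison of
 slopes shows that there is no $\Ext^1$ between them.
 \item
 The sides of a face give a four-term complex of vector bundles on
 $\bfX$. It is exact, because a certain determinant is a non-zero regular
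 function on $\bfX$ and therefore a constant.
 \item
 Taking sections of this complex gives the quiver with relations. The
 same complex shows that the category generated by the collection is
 preserved by the anticanonical twist, which forces fullness.
\end{enumerate}
We obtain the main theorem of \cite{IU09} in its full generality:

\begin{theorem}[{\cite[Theorem 1.1]{IU09}}] \label{th:main}
Let $\bfX$ be a smooth toric weak Fano stack of dimension two. Then there
are a consistent dimer model, with associated quiver with relations
$\Gamma$, a perfect matching $D$ on it, and a full strong exceptional
collection of line bundles on $\bfX$ whose total morphism algebra is
isomorphic to $\bC\Gamma/\scI_D$.
\end{theorem}

The only results we quote are the general facts in Section
\ref{sc:toric}. No theorem on dimer models is assumed, not even their
existence, and the proof involves no threefold, moduli space or induction
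on polygons.

Theorem \ref{th:main} belongs to the circle of questions around King's
conjecture \cite{King} that smooth complete toric varieties have full
strong exceptional collections of line bundles. The conjecture fails for
some surfaces \cite{HP} and for some Fano varieties of higher dimension
\cite{Efi}. Borisov and Hua \cite{BH} constructed such collections on
toric Fano stacks of dimension two by convex geometry; their result does
not include the weak Fano case or the dimer model. \v{S}penko and Van den
Bergh \cite{SVdB} constructed tilting bundles on stacky crepant
resolutions of toric threefolds without dimer models, using the
inductions on polygons from \cite{Gul, IU15}. We know of no earlier proof
of Theorem \ref{th:main} which avoids the three-dimensional theory.

Most of our ingredients have appeared elsewhere. The graph in step 1 is
an affine plabic fence, as in the work of Fock and Marshakov \cite{FM}
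and of Galashin and George \cite{GG}. The assignment of line bundles to
faces goes back to Hanany, Herzog and Vegh \cite{HHV}, and the labels we
use for it are a form of Fock's discrete Abel map \cite{Fock}. Lemma
\ref{lem:node} expresses Gulotta's proper ordering \cite{Gul}. The sign
pattern in step 2 is a periodic analogue of weak separation (see
\cite{OPS}); Bocklandt \cite[Section 2]{Boc} derives such a pattern from
the tilting theorem, whereas we check it by hand. Differences of integer
parts also control the signs in \cite{SVdB}. The complex in step 3 is the
sheaf version of the usual complex of a quiver with potential
\cite{Gin, Bro}, and the Euler characteristic count behind it is familiar
from R-charges \cite{FHKVW}. In step 4 we use the degree function of
\cite{BH} and the indecomposability argument of \cite{BKR}. What we add
is the direct proof of exactness on $\bfX$, and the observation that this
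and the slope comparison imply everything else.

Sections \ref{sc:toric} and \ref{sc:dimer} fix the notation for toric
stacks and dimer models. Steps 1, 2 and 3 are carried out in Sections
\ref{sc:fence}, \ref{sc:labels} and \ref{sc:sequence} respectively.
Section \ref{sc:collection} contains step 4 and completes the proof.

\section{Line bundles on toric surfaces} \label{sc:toric}

As in \cite{IU09}, the stack $\bfX$ is proper over $\bC$ and has trivial
generic stabilizer. Its stacky fan is given by vectors
$v_1,\dots,v_r \in N=\bZ^2$ whose convex hull $\Delta$ has the origin in
its interior, and the weak Fano condition says that every $v_i$ lies on
$\partial\Delta$. We number these vectors clockwise and read indices in
$\bZ/r$. A \emph{cyclic interval} is $\emptyset$, $\bZ/r$, or a set
$[i,j)=\{i,i+1,\dots,j-1\}$ with $i\ne j$.

Embed $M=\Hom(N,\bZ)$ in $\bZ^r$ by $m\mapsto(\langle m,v_i\rangle)_i$.
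Then $\bfX=[U/K]$, where $K=\Hom(\bZ^r/M,\bC^\times)$ and
$U\subset\bC^r$ consists of the points $z$ such that $\{j\mid z_j=0\}$ is
contained in $\{i,i+1\}$ for some $i$. We order $\bZ^r$ componentwise,
denote its standard basis by $e_1,\dots,e_r$, and put
$\one=(1,\dots,1)$. For $x\in\bZ^r$, let $\scO(x)$ be the
torus-equivariant line bundle of the divisor $\sum_i x_i\{z_i=0\}$. The
underlying line bundle depends only on $x$ modulo $M$. For $x\le y$, the
monomial $z^{y-x}$ is an equivariant morphism $\scO(x)\to\scO(y)$. We
write $H^q(x)$ for the torus-invariant part of $H^q(\bfX,\scO(x))$, so
that
\begin{equation} \label{eq:ext}
 \Ext^q(\scO(x),\scO(y))=\bigoplus_{m\in M}H^q(y+m-x).
\end{equation}
The following facts hold without the weak Fano condition. For the first
two, see \cite[Section 3.5]{Ful} and \cite[Sections 3 and 4]{BH}. The
third is Serre duality.

\begin{proposition} \label{prop:standard}
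\leavevmode
\begin{enumerate}
 \item
 $H^0(x)$ is $\bC z^x$ if $x\ge0$ and is zero otherwise. $H^1(x)=0$ if
 $\{i\mid x_i\ge0\}$ is a cyclic interval. $H^2(x)=0$ unless
 $x\le-\one$, and $H^q(x)=0$ for $q>2$.
 \item
 The line bundles $\scO(x)$ generate $D^b\coh\bfX$ as a triangulated
 category.
 \item
 $\Hom(B,A)^*\cong\Hom(A\otimes\scO(\one),B[2])$ for all
 $A,B\in D^b\coh\bfX$.
\end{enumerate}
\end{proposition}

Line bundles $E_1,\dots,E_n$ on $\bfX$ form a \emph{strong exceptional
collection} if $\Ext^q(E_i,E_j)$ vanishes whenever $q>0$ or $i>j$. The
\emph{total morphism algebra} is $\bigoplus_{i,j}\Hom(E_i,E_j)$. The
triangulated subcategory $\scT$ generated by such a collection is
admissible \cite{Bon}. In particular, every object $L$ lies in a triangle
\begin{equation} \label{eq:triangle}
 A\to L\to B\to A[1],\qquad A\in\scT,\quad B\in\scT^\perp,
\end{equation}
where $\scT^\perp=\{B\mid\Hom(\scT,B)=0\}$. The collection is \emph{full}
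if $\scT=D^b\coh\bfX$.

\section{Dimer models} \label{sc:dimer}

We follow the conventions of \cite{IU09, IU11}. A \emph{dimer model} $G$
is a finite graph embedded in an oriented real $2$-torus, with simply
connected faces, in which every edge joins a black node to a white node.
Nodes of valence two are allowed. The dual quiver $Q$ has a vertex for
each face and an arrow across each edge, directed so as to have the white
node on its right. The arrows around a node form an oriented cycle, which
is clockwise at a white node and counterclockwise at a black one.

We compose paths from right to left. For an arrow $a$, let $p_+(a)$ and
$p_-(a)$ be the paths which complete $a$ to the cycles around its white
and its black node. The algebra $\bC\Gamma$ is the path algebra of $Q$
modulo the relations $p_+(a)=p_-(a)$. A \emph{perfect matching} is a set
$D$ of edges containing exactly one edge at each node, and
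$\scI_D\subset\bC\Gamma$ is the two-sided ideal generated by the
corresponding arrows.

A \emph{zigzag path} is a two-sided infinite walk on the graph which
turns as far right as possible at white nodes and as far left as possible
at black nodes. Each directed edge lies on exactly one zigzag path.
Intersections of zigzag paths are common edges, where a chain of common
edges joined by divalent nodes counts at most once. The dimer model is
\emph{consistent} \cite[Definition 3.5]{IU11} if, on the universal cover,
no zigzag path is closed or intersects itself, and no two zigzag paths
pass through two of their intersections in the same order.

\section{A dimer model from two line arrangements} \label{sc:fence}

Put $u_j=v_j-v_{j-1}=(\alpha_j,\beta_j)$. We may assume that the basis of
$N$ is chosen so that no $\beta_j$ is zero. Since $\Delta$ is convex, the
direction of $u_j$ makes one clockwise turn, weakly monotonically. After
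a cyclic shift of the indices,
$$
 J_+=\{j\mid\beta_j>0\}=\{1,\dots,r_0\},\qquad
 J_-=\{j\mid\beta_j<0\}=\{r_0+1,\dots,r\},
$$
and
\begin{equation} \label{eq:slopes}
 \sigma_j=-\alpha_j/\beta_j
 \quad\text{is weakly decreasing in $j$ on each of $J_+$ and $J_-$.}
\end{equation}

Choose real numbers $\gamma_j$ such that $1,\gamma_1,\dots,\gamma_r$ are
linearly independent over $\bQ$, and define functions on
$M\otimes\bR=\bR^2$ by
$$
 f_j(\xi)=\langle\xi,u_j\rangle+\gamma_j.
$$
The components of $f_j^{-1}(\bZ)$ are lines of slope $\sigma_j$, which we
call lines of \emph{type} $j$. Let $\scA_\pm$ be the arrangement of all
lines with type in $J_\pm$. We orient the lines of $\scA_+$ rightwards
and those of $\scA_-$ leftwards, so that $f_j$ always increases towards
the left-hand side of a line of type $j$. A \emph{crossing} is a common
point of two lines of the same arrangement. Lines of different types are
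distinct, no three lines are concurrent, and no vertical line contains
crossings of both arrangements: a failure of any of these would give a
rational relation among $1,\gamma_1,\dots,\gamma_r$.

The \emph{level} of a chamber of $\scA_\pm$ is the value of
$\pm\sum_{j\in J_\pm}\lfloor f_j\rfloor$ on it. It increases by one when
we cross a line upwards. Hence the chambers to the left and to the right
of a crossing have the same level $n$, which we call the level of the
crossing. The chambers below and above it have levels $n-1$ and $n+1$.

We now draw a graph $\Gt$ in a second copy of $\bR^2$ (see Figure
\ref{fg:rung}).
\begin{itemize}
 \item
 Draw the \emph{rails} $\bR\times\{n\}$ for $n\in\bZ$.
 \item
 For each crossing with first coordinate $\tau$ and level $n$, draw the
 \emph{rung} $\{\tau\}\times[n,n+1]$. For a crossing of $\scA_+$, color
 its top white and its bottom black. For a crossing of $\scA_-$, do the
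 opposite.
 \item
 Whenever two consecutive nodes on a rail have the same color, insert a
 divalent node of the other color midway between them.
\end{itemize}
The levels of two crossings on one vertical line differ by at least two,
so the rungs are disjoint and their ends are trivalent.

Put $u=\sum_{j\in J_+}u_j=-\sum_{j\in J_-}u_j$. Translation by
$m=(m_1,m_2)\in M$ preserves both arrangements and adds
$\langle m,u\rangle$ to all levels. Thus $M$ acts on $\Gt$ by the
translations $(m_1,\langle m,u\rangle)$. These form a lattice of rank
two, since the second coordinate of $u$ is positive. The quotient
$G=\Gt/M$ is a finite bipartite graph on a torus.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
 \draw[->] (-7.5,0) -- (-4.5,2) node[right] {$i$};
 \draw[->] (-7.5,2) -- (-4.5,0) node[right] {$j$};
 \draw[thick] (-2.7,2)--(2.7,2) (-2.7,0)--(2.7,0) (0,0)--(0,2);
 \draw[fill=white] (0,2) circle (3pt);
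 \fill (0,0) circle (3pt);
 \draw[->] (0.45,1) node[right] {$[i,j)$} -- (-0.45,1);
 \draw[->] (-1.8,1.6) -- (-1.8,2.4) node[above] {$[j,k)$};
 \draw[->] (1.8,2.4) node[above] {$[k,i)$} -- (1.8,1.6);
 \draw[->] (-1.8,0.4) -- (-1.8,-0.4) node[below] {$[k',i)$};
 \draw[->] (1.8,-0.4) node[below] {$[j,k')$} -- (1.8,0.4);
\end{tikzpicture}
\caption{A crossing of $\scA_+$ of types $i<j$, its rung, and the five
adjacent arrows with the intervals of Section \ref{sc:labels}. The
picture for $\scA_-$ is obtained by a half-turn.}
\label{fg:rung}
\end{figure}

\begin{lemma} \label{lem:faces}
Let $\pi$ be the projection to the first coordinate. The faces of $\Gt$
correspond bijectively to the pairs $(C_+,C_-)$ of chambers of $\scA_+$
and $\scA_-$ which have the same level $n$ and satisfy
$\pi(C_+)\cap\pi(C_-)\ne\emptyset$. The face of such a pair is the
bounded rectangle $(\pi(C_+)\cap\pi(C_-))\times(n,n+1)$.
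\end{lemma}

\begin{proof}
In each arrangement, a vertical line meets exactly one chamber of level
$n$, unless it contains a crossing of level $n$, in which case it meets
none. So for fixed $n$, the open intervals $\pi(C_+)\cap\pi(C_-)$
partition the set of those $\tau$ for which $\{\tau\}\times[n,n+1]$ is
not a rung. They are therefore its connected components. As $\Delta$ is
not a segment, one of the arrangements has lines of two different slopes,
and its chambers are bounded.
\end{proof}

\begin{proposition} \label{prop:consistent}
$G$ is a consistent dimer model.
\end{proposition}

\begin{proof}
It is a dimer model by Lemma \ref{lem:faces}. A line $\ell$ of
$\scA_\pm$ defines a walk $Z(\ell)$ on $\Gt$, which follows the rail
$\bR\times\{n\}$ while $\ell$ separates the levels $n-1$ and $n$, and
changes rails along the rung of each crossing on $\ell$. Thus $Z(\ell)$
takes every rung of its own arrangement that it meets, and passes
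straight by the rungs of the other one. With our colors, this means that
it turns as far right as possible at white nodes and as far left as
possible at black nodes (Figure \ref{fg:rung}). A horizontal edge lies on
one such walk from each arrangement, and a rung lies on the walks of the
two lines through its crossing. In both cases the two directions are
opposite. So the $Z(\ell)$ are all the zigzag paths of $\Gt$.

No $Z(\ell)$ uses an edge twice. Two of them from the same arrangement
share at most one edge, since two lines cross at most once. Two from
different arrangements share only horizontal edges, and visit them in
opposite orders, since one moves rightwards and the other leftwards.
\end{proof}

\section{Line bundles attached to faces} \label{sc:labels}

For a face $F=(C_+,C_-)$ of $\Gt$, define its \emph{label}
$d(F)\in\bZ^r$ by
$$
 d(F)_j=\lfloor f_j(\xi_\pm)\rfloor
 \qquad(j\in J_\pm,\ \xi_\pm\in C_\pm).
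$$
The label determines both chambers, and hence $F$. Its entries sum to
zero because the two levels agree. The map $\partial:\bZ^r\to\bZ^r$ given
by $(\partial x)_j=x_j-x_{j-1}$ has kernel $\bZ\one$, and its image
consists of the vectors with sum zero. We put
$$
 S=\{x\in\bZ^r\mid \partial x=d(F)\text{ for some face $F$ of $\Gt$}\},
$$
and say that $x$ \emph{lies over} $F$. Translating a face by $m\in M$
adds $\partial m$ to its label. Hence $S$ is invariant under the subgroup
$M\oplus\bZ\one$ of $\bZ^r$, and the quotient is the set of faces of $G$.

\begin{proposition} \label{prop:vanishing}
One has $H^1(y-x)=0$ for all $x,y\in S$.
\end{proposition}

\begin{proof}
Let $x$ and $y$ lie over $(C_+,C_-)$ and $(C'_+,C'_-)$. Choose points
$\xi_\pm\in C_\pm$ with a common first coordinate $\tau$, and points
$\xi'_\pm\in C'_\pm$ with a common first coordinate $\tau'\ne\tau$. Let
$\mu_\pm$ be the slope of the line through $\xi_\pm$ and $\xi'_\pm$. For
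$j\in J_\pm$, the $j$-th entry of $\partial(y-x)$ is either zero or of
the same sign as
$$
 f_j(\xi'_\pm)-f_j(\xi_\pm)=(\tau'-\tau)\,\beta_j\,(\mu_\pm-\sigma_j).
$$
By \eqref{eq:slopes}, the indices with $\beta_j(\mu_\pm-\sigma_j)>0$ form
a final segment of $J_+$ followed by an initial segment of $J_-$, and so
a cyclic interval. Thus the entries of $y-x$ weakly increase along one
arc of $\bZ/r$ and weakly decrease along the complementary arc. It
follows that $\{i\mid y_i-x_i\ge0\}$ is a cyclic interval, and
Proposition \ref{prop:standard}(1) applies.
\end{proof}

A face $(C_+,C_-)$ lies above $Z(\ell)$, for $\ell$ in $\scA_\pm$,
exactly when $C_\pm$ lies above $\ell$. So crossing a zigzag path of type
$j$ from its right to its left adds $e_j$ to the label. An arrow $a$
crosses two oppositely directed zigzag paths of different types, and
hence changes the label by $e_i-e_j$ for some $i\ne j$. We put
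$I(a)=[i,j)$ and let $\chi(a)\in\{0,1\}^r$ be its indicator vector. Then
$\partial\chi(a)=e_i-e_j$, and $\chi(a)\ne0,\one$. These data are
invariant under $M$.

\begin{lemma} \label{lem:node}
The intervals of the arrows around a node partition $\bZ/r$. If $b$
follows $a$ in the cycle around a white node, then $I(b)$ begins
immediately after $I(a)$. If $b$ follows $a$ in the cycle around a black
node, then $I(a)$ begins immediately after $I(b)$.
\end{lemma}

\begin{proof}
At a divalent node the two changes of label are opposite, so the
intervals are $[i,j)$ and $[j,i)$. Consider next the rung of a crossing
of $\scA_+$ of types $i<j$. By \eqref{eq:slopes}, the path of type $i$
runs from the lower left to the upper right, and that of type $j$ from
the upper left to the lower right. Let $k,k'\in J_-$ be the types of the
paths running leftwards through the top and the bottom of the rung.
Starting with the arrow across the rung, the two cycles in Figure
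\ref{fg:rung} have the intervals
$$
 [i,j),\ [j,k),\ [k,i)\quad\text{(white)},\qquad
 [i,j),\ [k',i),\ [j,k')\quad\text{(black)}.
$$
Both $(i,j,k)$ and $(i,j,k')$ are cyclically ordered, which proves the
claim. For a crossing of $\scA_-$, the half-turned picture gives the same
lists, now with $i<j$ in $J_-$ and $k,k'\in J_+$. The two triples are
again cyclically ordered.
\end{proof}

\section{An exact sequence attached to a face} \label{sc:sequence}

Fix a face $F$ of $\Gt$. List the arrows across its sides in cyclic order
as $a_1,b_1,\dots,a_n,b_n$, so that the $a_l$ enter $F$, the $b_l$ leave
$F$, the sides $a_l,b_l$ meet at a white node, and the sides
$b_l,a_{l+1}$ meet at a black node. Here $l\in\bZ/n$. By Lemma
\ref{lem:node}, each term of the cyclic sequence
\begin{equation} \label{eq:chain}
 I(a_1),\ I(b_1),\ \dots,\ I(a_n),\ I(b_n)
\end{equation}
begins immediately after the preceding term and is disjoint from it.

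\begin{lemma} \label{lem:face}
\leavevmode
\begin{enumerate}
 \item $\sum_{l}(\chi(a_l)+\chi(b_l))=(n-1)\one$.
 \item For each $i$, some $I(a_l)$ and some $I(b_{l'})$ are disjoint
 from $\{i,i+1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intervals \eqref{eq:chain} are laid end to end, so they cover every
point of $\bZ/r$ the same number $c(F)$ of times. The face $F$ has a
trivalent white corner, and there $I(a_l)\sqcup I(b_l)\ne\bZ/r$. Hence
$c(F)\le n(F)-1$, where $n(F)=n$. The set $\{a\mid 1\in I(a)\}$ is a
perfect matching of $G$ by Lemma \ref{lem:node}. Summing over the faces
of $G$ and using Euler's formula on the torus, we get
$$
 \sum_F c(F)=2\,\#\{a\mid1\in I(a)\}=\#\text{nodes}
 =\#\text{edges}-\#\text{faces}=\sum_F(n(F)-1).
$$
So equality holds for every face, which is (1).

Suppose that every $I(a_l)$ meets $\{i,i+1\}$. By (1), there is an $l$
with $i\notin I(a_l)$. Then $I(a_l)$ begins at $i+1$, so
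$i\in I(b_{l-1})$ and $i\notin I(a_{l-1})$. Going around $F$, we find
that $i$ lies in all $n$ intervals $I(b_l)$, contrary to (1). The same
argument applies with the $a$'s and $b$'s exchanged.
\end{proof}

Write the two sides of the relation of $b_l$ as
\begin{equation} \label{eq:relation}
 p_+(b_l)=a_l\,p_l,\qquad p_-(b_l)=a_{l+1}\,q_l,
\end{equation}
where the paths $p_l$ and $q_l$ may have length zero. Extend $\chi$
additively to paths, and abbreviate $z^{\chi(p)}$ to $z^p$. Lemma
\ref{lem:node} gives
\begin{equation} \label{eq:weights}
 \chi(a_l)+\chi(p_l)+\chi(b_l)=\one=\chi(a_{l+1})+\chi(q_l)+\chi(b_l).
\end{equation}
For $x\in S$ over $F$, consider the equivariant sequence
\begin{equation} \label{eq:complex}
 0\to\scO(x-\one)
 \xrightarrow{\phi_3}\bigoplus_{l}\scO(x-\one+\chi(b_l))
 \xrightarrow{\phi_2}\bigoplus_{l}\scO(x-\chi(a_l))
 \xrightarrow{\phi_1}\scO(x)\to0.
\end{equation}
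Here $\phi_3$ has components $z^{b_l}$ and $\phi_1$ has components
$z^{a_l}$, while $\phi_2$ maps the $l$-th summand to the $l$-th by
$z^{p_l}$ and to the $(l+1)$-st by $-z^{q_l}$. Apart from the last term,
all summands are of the form $\scO(y)$ with
\begin{equation} \label{eq:between}
 y\in S,\qquad x-\one\le y\le x,\qquad y\ne x.
\end{equation}
For $\bfX=\mathbb{P}^2$, the graph $G$ is a honeycomb, $S=\bZ^3$, and
\eqref{eq:complex} is the Koszul complex.

\begin{proposition} \label{prop:exact}
The sequence \eqref{eq:complex} is exact on $\bfX$.
\end{proposition}

\begin{proof}
It is a complex by \eqref{eq:weights}. By Lemma \ref{lem:face}(2),
neither $\phi_3$ nor $\phi_1$ vanishes at any point of $U$. Thus
$\Coker\phi_3$ and $\Ker\phi_1$ are vector bundles of rank $n-1$, and it
remains to show that the map
$$
 \psi:\Coker\phi_3\to\Ker\phi_1
$$
induced by $\phi_2$ is invertible. Its determinant is a section of
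$$
 \scO\Bigl((n-1)\one-\sum_l(\chi(a_l)+\chi(b_l))\Bigr),
$$
which is $\scO_\bfX$ by Lemma \ref{lem:face}(1). Since $\bfX$ is proper,
$\det\psi$ is a constant. At $z=(1,\dots,1)$, the map $\phi_2$ is the
incidence matrix of an oriented $n$-cycle and has rank $n-1$. So the
constant is not zero.
\end{proof}

\section{An exceptional collection on the surface} \label{sc:collection}

Let $\Qh$ be the quiver with vertex set $S$ which has an arrow
$x\to x+\chi(a)$ for each arrow $a$ leaving the face under $x$. It is a
Galois covering of $Q$ with group $M\oplus\bZ\one$. The relations lift to
$\Qh$, since $\chi(p_\pm(a))=\one-\chi(a)$. For $w,x\in S$, let $P(w,x)$
be the space spanned by the paths from $w$ to $x$ in $\Qh$, modulo the
lifted relations.

\begin{proposition} \label{prop:paths}
The map $P(w,x)\to H^0(x-w)$ given by $p\mapsto z^p$ is an isomorphism.
\end{proposition}

\begin{proof}
Both sides vanish unless $w\le x$, and both are $\bC$ if $w=x$. Assume
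$w\le x$ and $w\ne x$, and use induction on $\sum_i(x_i-w_i)$. Consider
the commutative diagram
$$
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccc}
 \bigoplus_l P(w,x-\one+\chi(b_l))&\to&\bigoplus_l P(w,x-\chi(a_l))
  &\to&P(w,x)&\to&0\\[2pt]
 \downarrow&&\downarrow&&\downarrow\\[2pt]
 \bigoplus_l H^0(x-\one+\chi(b_l)-w)&\to&\bigoplus_l H^0(x-\chi(a_l)-w)
  &\to&H^0(x-w)&\to&0,
\end{array}
$$
whose rows are given by $\phi_2$ and $\phi_1$, with paths in place of
monomials in the top row. The top row is exact by definition: a path to
$x$ ends with some $a_l$, and the relations ending at $x$ are
$a_lp_l=a_{l+1}q_l$ by \eqref{eq:relation}.

Some entry of $x-w$ is positive. So for every summand $\scO(y)$ of
\eqref{eq:complex}, some entry of $y-w$ is non-negative, and
$H^2(y-w)=0$. Also $H^1(y-w)=0$ by Proposition \ref{prop:vanishing}.
Hence the exact sequence \eqref{eq:complex} stays exact when we tensor it
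with $\scO(-w)$ and take invariant sections, and the bottom row is exact.
The first two vertical maps are isomorphisms by induction, so the third
is one as well.
\end{proof}

Since the origin is interior to $\Delta$, there are $\lambda_i>0$ with
$\sum_i\lambda_i=1$ and $\sum_i\lambda_iv_i=0$. The function
$\deg x=\sum_i\lambda_ix_i$ vanishes on $M$, and $\deg\one=1$. Let
$\delta:S\to\bZ$ be an order-preserving function such that
\begin{equation} \label{eq:height}
 \delta(x+m+k\one)=\delta(x)+k\qquad(m\in M,\ k\in\bZ),
\end{equation}
for example $\delta(x)=\lfloor\deg x\rfloor$. Let $D$ be the set of
arrows of $Q$ along whose lifts $\delta$ strictly increases. The cycle
around a node lifts to a path from some $x$ to $x+\one$. So $\delta$
increases along exactly one of its arrows, and there by one. Thus $D$ is
a perfect matching. Put $S_0=\delta^{-1}(0)$, so that $S_0/M$ is in
bijection with the vertices of $Q$.

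Together with Proposition \ref{prop:consistent}, the following proves
Theorem \ref{th:main}.

\begin{theorem} \label{th:collection}
The line bundles $\scO(x)$ for $x\in S_0/M$, arranged in order of weakly
increasing degree, form a full strong exceptional collection on $\bfX$
with total morphism algebra $\bC\Gamma/\scI_D$.
\end{theorem}

\begin{proof}
Let $w,x\in S_0$. We have $H^1(x-w)=0$ by Proposition
\ref{prop:vanishing}, and $H^2(x-w)=0$ because $x\le w-\one$ would give
$\delta(x)\le-1$. As $S_0$ is invariant under $M$, all higher $\Ext$
groups vanish by \eqref{eq:ext}. A non-constant monomial has positive
degree, so the collection is strong exceptional.

The part of $\bC\Gamma$ spanned by the paths from the image of $w$ to the
image of $x$ is
$$
 \bigoplus_{m\in M,\ k\ge0}P(w,x+m+k\one),
$$
and a path in the summand $(m,k)$ contains exactly $k$ arrows of $D$.
Dividing by $\scI_D$ leaves the summands with $k=0$. By Proposition
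\ref{prop:paths} and \eqref{eq:ext}, the map $p\mapsto z^p$ identifies
their sum with $\Hom(\scO(w),\scO(x))$. This map is multiplicative, so
the total morphism algebra is $\bC\Gamma/\scI_D$.

It remains to prove fullness. Let $\scT$ be the triangulated subcategory
generated by the collection. We claim that $\scO(x)\in\scT$ for all
$x\in S$ with $\delta(x)\ge0$. The degrees of these $x$ form a finite
union of translates of $\bZ_{\ge0}$, so we may use induction on the
degree. The case $\delta(x)=0$ is clear. If $\delta(x)>0$, then every $y$
as in \eqref{eq:between} satisfies $\delta(y)\ge0$ and $\deg y<\deg x$,
and Proposition \ref{prop:exact} proves the claim.

In particular, $\scT\otimes\scO(\one)\subset\scT$. By Proposition
\ref{prop:standard}(3), there are then no non-zero morphisms between
$\scT$ and $\scT^\perp$ in either direction, and the triangle
\eqref{eq:triangle} splits. A line bundle is indecomposable, so it lies
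in $\scT$ or in $\scT^\perp$. For any $x\in\bZ^r$, the non-zero morphism
$z_i:\scO(x)\to\scO(x+e_i)$ shows that its source and target lie in the
same one of these. Hence all the $\scO(x)$ lie in $\scT$, and
$\scT=D^b\coh\bfX$ by Proposition \ref{prop:standard}(2).
\end{proof}

\begin{remark} \label{rem:central}
As in \cite[Theorem 7.2]{IU09}, one can take for $D$ any central perfect
matching on $G$. Indeed, let $D$ be a perfect matching. By Proposition
\ref{prop:paths}, there is a path from $w$ to $x$ whenever $w\le x$ in
$S$, and the number of arrows of $D$ on it depends only on $w$ and $x$.
Any two elements of $S$ have a common upper bound, so this number is
$\delta(x)-\delta(w)$ for an order-preserving function $\delta$. By
periodicity,
$$
 \delta(x+m+k\one)=\delta(x)+\langle m,v\rangle+k
$$
for some $v\in N$. This $v$ is the lattice point of $D$; for instance,
$\{a\mid i\in I(a)\}$ gives $\delta(x)=x_i$ and $v=v_i$. The matching is
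central when $v=0$, which is \eqref{eq:height}. On the other hand, our
proof of Proposition \ref{prop:vanishing} uses the particular dimer
models of Section \ref{sc:fence}. These suffice for Theorem
\ref{th:main}, and we make no claim about other consistent dimer models.
\end{remark}

\end{document}
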